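# Injectivity radius does not detect quasiconvexity in hyperbolic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a torsion-free $C'(1/6)$ group $G$ and a free subgroup $H$ of rank two which is not quasiconvex, although each non-trivial element of $G$ fixes only finitely many cosets of $H$. Equivalently, the injectivity radius of the covering space associated to $H$ tends to infinity. This answers a question of Mitra in the negative for hyperbolic groups. Along the way we attach a free subgroup of a small cancellation group to any sequence of finite graphs that evolves by a local rule, and we build such a sequence which eventually lifts to every finite cover.

## 1. Introduction

We consider pairs $(G,H)$, where $G$ is a **finitely presented group** and $H$ is a **finitely generated subgroup**. Cosets are right cosets, so $g\in G$ fixes $Hf$ exactly when $fgf^{-1}\in H$.

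Let $X$ be a finite 2-complex with fundamental group $G$, and let $X_H$ be the cover corresponding to $H$. The *injectivity radius* $I(z)$ at a vertex $z$ of $X_H$ is half the length of a shortest essential edge loop based at $z$. Balls in $G$ are finite, so $I(z)\to\infty$ as $z\to\infty$ if and only if

$$(\ast)\qquad \text{every non-trivial element of } G \text{ fixes only finitely many cosets of } H .$$

This is the weakest of several finiteness conditions on a pair. Hughes, Martínez-Pedroza and Sánchez Saldaña [HMS] study a strong one, *fineness* of the coned-off Cayley graph: each edge lies on finitely many circuits of each length. They show that it is equivalent to the relative Dehn function taking finite values. An intermediate condition involves the *height* of $H$, the supremum of the number of cosets that an infinite subgroup can fix pointwise. For torsion-free $G$,

$$\text{fine}\ \Longrightarrow\ \text{malnormal}\ \Longrightarrow\ \text{finite height}\ \Longrightarrow\ (\ast).$$

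Quasiconvex subgroups of hyperbolic groups have finite height, by Gitik, Mitra, Rips and Sageev [GMRS]. Swarup asked whether the converse holds for finitely presented subgroups [Be, Q 1.8]. Mitra proved it for edge groups of splittings with hyperbolic vertex groups and quasi-isometrically embedded edge groups [Mi]. He also posed the following question, noting that a positive answer for hyperbolic $G$ would settle Swarup's.

**Question** (Mitra [Be, Q 1.9]). *Suppose that $H$ is finitely presented and that $I(z)\to\infty$ as $z\to\infty$. Is $H$ quasi-isometrically embedded in $G$?*

Without hyperbolicity the answer is no, since Wagner constructs distorted malnormal subgroups of finitely presented groups [Wa]. For closed hyperbolic 3-manifold groups it is yes, because tameness and Canary's covering theorem [Ca] show that a distorted finitely generated subgroup is a virtual fibre.

As far as we know, the case of a general hyperbolic group has remained open. In the constructions of distorted subgroups known to us, for example [Ri, BBD, BR], some non-trivial subgroup of $H$ is conjugated into itself by an element with no power in $H$. This rules out $(\ast)$.

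**Theorem A.** *There is a torsion-free hyperbolic group $G$, given by a finite $C'(1/6)$ presentation, and a free subgroup $H\le G$ of rank two such that:*

1. *$H$ is not quasi-isometrically embedded in $G$;*
2. *every non-trivial element of $G$ fixes only finitely many cosets of $H$.*

*In particular, Mitra's question has a negative answer for hyperbolic groups.*

Rank two is the least possible, since cyclic subgroups of hyperbolic groups are undistorted.

One step of our argument resembles the way finiteness is obtained in Minasyan's appendix to [HMS]. In the Baumslag–Solitar groups treated there, a power $a^n$ can be pushed through only boundedly many consecutive stable letters, because each passage uses up a prime factor of $n$. Valuations play a similar role in Kari's aperiodic tilings [Ka].

Our obstruction is non-commutative. The cover $X_H$ will have a core made of finite graphs $\Gamma_0,\Gamma_1,\dots$ stacked by stable letters. A loop that can be pushed up to $\Gamma_n$ will lie in a finite index subgroup of $G$ that gets deeper as $n$ grows. Residual finiteness then takes the place of the valuation.

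The graphs $\Gamma_n$ come from a *local tower*. This is a sequence of finite labelled graphs $D_n$ in which a fixed finite list of local rules turns $D_n$ into a finite cover $E_n$ of $D_{n+1}^+$. Here $D^+$ denotes $D$ with two loops added at each vertex. The tower is *cofinal* if every finite permutation representation of the labels receives a map from some $E_n$. Precise definitions are in Section 2.

**Theorem B** (Theorem 3.1). *A local tower with $D_0$ connected determines a torsion-free group $G$ with a finite $C'(1/6)$ presentation, and a subgroup $H\cong\pi_1(D_0^+)$ of infinite height.*

The relators are lengthened by padding, as in Rips's construction [Ri]. The core has no missing 2-cells, a condition we take from the work of McCammond and Wise [MW].

**Theorem C** (Theorem 4.1). *If the tower in Theorem B is cofinal, then $(G,H)$ satisfies $(\ast)$.*

The finite quotients needed for Theorem C depend on $G$, and $G$ depends on the tower. We avoid this circularity by making one tower run through all finite permutation representations.

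**Theorem D** (Theorem 5.1). *There is a cofinal local tower in which $D_0$ is a single vertex without edges.*

These three results give the main theorem.

*Proof of Theorem A.* Apply Theorem B to the tower of Theorem D. The graph $D_0^+$ is a rose with two petals, so $H$ is free of rank two. Since $H$ has infinite height, it is not quasiconvex [GMRS]. For finitely generated subgroups of hyperbolic groups, being quasiconvex is equivalent to being quasi-isometrically embedded [BH, III.Γ.3.6]. This proves (1), and (2) is Theorem C. ∎

The distortion of $H$ therefore has none of the usual algebraic causes.

**Corollary E.** *Let $(G,H)$ be as in Theorem A, and let $K\le H$ be non-trivial. If $gKg^{-1}\le K$, then a positive power of $g$ lies in $H$. Moreover, $H\cap N_G(K)$ has finite index in the normaliser $N_G(K)$.*

*Proof.* A non-trivial element of $K$ fixes $Hg^n$ for all $n\ge0$, and it fixes $Hf$ for all $f\in N_G(K)$. By (2), both families of cosets are finite. ∎

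The conjugates of $H$ indexed by any infinite set of cosets intersect trivially. So Swarup's question has a negative answer if its uniform bound on the number of conjugates is weakened to mere finiteness. We do not answer Swarup's question itself, since our subgroup has infinite height. We also do not know the answer to the following special case.

**Question 1.1.** *Let $H$ be a finitely presented subgroup of a hyperbolic group $G$. If the coned-off Cayley graph of $(G,H)$ is fine, is $H$ quasiconvex?*

## 2. Towers of labelled graphs

This section defines the terms used in Theorems B, C and D.

Let $\mathcal A$ be a finite alphabet. An *$\mathcal A$-graph* is a directed graph with edges labelled by $\mathcal A$, in which no two edges with the same label share their initial vertex or share their terminal vertex. A word $w$ over $\mathcal A^{\pm1}$ thus labels at most one path starting at a given vertex $v$. When it does, we say that $w$ is *readable* at $v$, and we write $v\cdot w$ for the endpoint.

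Morphisms preserve labels and directions. A *covering* is a surjective morphism that is bijective on the star of each vertex. Graphs need not be connected. A set with a right action of the free group $F(\mathcal A)$ is regarded as an $\mathcal A$-graph, namely its Schreier graph.

Fix a finite set $\Sigma$ of *types* and a finite alphabet $\mathcal E$, and put
$$\mathcal A=\mathcal E\sqcup\{a_\sigma,b_\sigma:\sigma\in\Sigma\}.$$

**Definition 2.1** (Configuration). A *configuration* is a non-empty finite $\mathcal E$-graph $D$ in which each vertex has a type. The $\mathcal A$-graph $D^+$ is obtained by attaching two loops, labelled $a_\sigma$ and $b_\sigma$, at every vertex of type $\sigma$.

The *$R$-view* of a vertex $v\in D$ is the rooted tree of reduced paths in $D$ of length at most $R$ starting at $v$, with labels and types pulled back from $D$. We identify its vertices with the words labelling these paths.

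**Definition 2.2** (Local tower). A *tower* consists of configurations $D_n$, finite $\mathcal A$-graphs $E_n$, and coverings $E_n\to D_{n+1}^+$, for $n\ge0$.

Given a finite set $J$ and an integer $R\ge1$, a *rule* is a tuple $\varrho=(T,w,i,x,i')$. Here $T$ is the $R$-view of some vertex of some $D_n$, $w$ is a vertex of $T$, $i,i'\in J$, and $x\in\mathcal A$. The rule *applies* at $v$ if $T$ is the $R$-view of $v$.

The tower is *local* if there are $J$, $R$ and a finite set $\mathcal R$ of rules such that the following hold for all $n$.

- **(L1)** The set of letters of $\mathcal E^{\pm1}$ readable at a vertex of $D_n$ depends only on its type, and not on $n$.
- **(L2)** The vertex set of $E_n$ is a subset of $V(D_n)\times J$. We call $(v,i)$ a *child* of $v$.
- **(L3)** The edges of $E_n$ correspond bijectively to the pairs $(v,\varrho)$, where $\varrho=(T,w,i,x,i')\in\mathcal R$ applies at $v\in V(D_n)$. The corresponding edge has label $x$ and runs from $(v,i)$ to $(v\cdot w,i')$.

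**Definition 2.3** (Cofinal tower). A tower is *cofinal* if, for every non-empty finite set $\Omega$ with a right action of $F(\mathcal A)$, there is a morphism $E_n\to\Omega$ for some $n$.

**Lemma 2.4.** *In a local tower, let $T$ be the tree of a rule. If a type-preserving morphism $T\to D_n$ sends the root to $v$, then the rule applies at $v$.*

*Proof.* By (L1), the morphism is bijective on the star of each vertex of depth less than $R$. Hence it identifies $T$ with the tree of reduced paths of length at most $R$ starting at $v$. ∎

## 3. Small cancellation groups from local towers

Our aim in this section is the following form of Theorem B.

**Theorem 3.1.** *Given a local tower with $D_0$ connected, there is a torsion-free group $G$ with a finite $C'(1/6)$ presentation on the generators $\mathcal A\sqcup\{t_i:i\in J\}$ such that reading labels embeds $\pi_1(D_0^+)$ in $G$. The image $H$ has infinite height.*

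A word is *Dehn-reduced* if it is freely reduced and contains no more than half of any cyclic permutation of a relator or of its inverse. We use three published facts about a group with a finite $C'(1/6)$ presentation.

- **(SC1)** The group is hyperbolic, and it is torsion-free if no relator is a proper power. A non-empty Dehn-reduced word represents a non-trivial element [LS, Chapter V; St].
- **(SC2)** Consider a reduced van Kampen diagram, homeomorphic to a disc, whose boundary consists of two sides with Dehn-reduced labels. Then it is a single face or a ladder, and every face has an edge on each side. This is Strebel's classification of bigons [St, Theorem 35], in the form stated in [GS, Section 2].
- **(SC3)** The group is residually finite. Indeed, it acts properly and cocompactly on a CAT(0) cube complex [Wi], so it is virtually special [Ag].

### 3.1. The presentation

A *route* in a tree is a sequence of vertices, called *stops*, in which consecutive terms are equal or adjacent. Choose $s\ge2$ large enough that every rule $\varrho=(T,w,i,x,i')\in\mathcal R$ admits:

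- a route with exactly $s$ stops from the root of $T$ to itself that visits every vertex of $T$;
- a route with exactly $s$ stops from the root to $w$.

Concatenate twenty copies of the first route and one copy of the second. This gives a route with $21s$ stops, from which we form a word $\beta_\varrho$ as follows. At each stop of type $\sigma$, write a *syllable* $a_\sigma b_\sigma^{N}a_\sigma$. Between two distinct consecutive stops, write the letter of $\mathcal E^{\pm1}$ that joins them in $T$.

Fix $M\ge\max\{10,\,21s|\mathcal R|\}$. Choose the exponents $N$ pairwise distinct, over all stops of all rules, so that each syllable has length between $M$ and $2M-1$.

Then $\beta_\varrho$ is a product of 21 blocks, each of length between $Ms$ and $2Ms$. We call the first twenty blocks *laps*. Define
$$G=\big\langle\, \mathcal A,\ t_i\ (i\in J)\ \big|\ r_\varrho=\beta_\varrho\,t_{i'}\,x^{-1}\,t_i^{-1}\quad(\varrho\in\mathcal R)\,\big\rangle .$$

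**Lemma 3.2.** *This presentation satisfies $C'(1/6)$, and no relator is a proper power. Any subword of a cyclic permutation of $r_\varrho$ of length greater than $|r_\varrho|/2$ contains a lap.*

*Proof.* The relators are cyclically reduced, because syllables are positive words and they separate the letters of $\mathcal E^{\pm1}$ in $\beta_\varrho$.

Each syllable occurs exactly once among the cyclic relators and their inverses. So no relator is a proper power, and no piece contains a syllable or its inverse. Cyclically consecutive syllables are separated by at most three letters. A piece therefore has length less than $4M$, whereas $|r_\varrho|>21Ms\ge42M$.

A subword longer than $|r_\varrho|/2$ meets $\beta_\varrho$ in at most two intervals. One of them has length greater than $(21Ms-3)/4>4Ms$. An interval of $\beta_\varrho$ containing no lap lies within two consecutive blocks, so it has length at most $4Ms$. ∎

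### 3.2. The core

We define finite $\mathcal A$-graphs $\Gamma_n$ and coverings $p_n\colon\Gamma_n\to D_n^+$ by induction, starting with $\Gamma_0=D_0^+$.

The vertices of $\Gamma_{n+1}$ are the pairs $(y,i)$ such that $y\in V(\Gamma_n)$ and $(p_n(y),i)\in V(E_n)$. Suppose that $\varrho=(T,w,i,x,i')$ applies at $v=p_n(y)$. Each syllable is read along loops of $D_n^+$, so $\beta_\varrho$ labels a path from $v$ to $v\cdot w$. Hence $\beta_\varrho$ is readable at $y$. For each such pair $(y,\varrho)$, give $\Gamma_{n+1}$ an edge labelled $x$ from $(y,i)$ to $(y\cdot\beta_\varrho,i')$.

Path lifting makes $y\mapsto y\cdot\beta_\varrho$ a bijection between the fibres over $v$ and $v\cdot w$. By (L3), the map $(y,i)\mapsto(p_n(y),i)$ is therefore a covering
$$\Gamma_{n+1}\longrightarrow E_n. \tag{3.1}$$
In particular, $\Gamma_{n+1}$ is an $\mathcal A$-graph. Let $p_{n+1}$ be the composite of (3.1) with $E_n\to D_{n+1}^+$.

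Form a 2-complex $Y$ from $\bigsqcup_n\Gamma_n$ by adding:

- an edge labelled $t_i$ from $y\in\Gamma_n$ to each vertex $(y,i)\in\Gamma_{n+1}$;
- for each pair $(y,\varrho)$ as above, a 2-cell attached along the closed path that starts at $y$ and reads $r_\varrho$.

The 1-skeleton of $Y$ is an $(\mathcal A\sqcup\{t_i\})$-graph. Homotopic paths in $Y$ have labels that are equal in $G$. Let $Y_n$ be the subcomplex spanned by $\Gamma_n,\Gamma_{n+1},\dots$.

**Lemma 3.3.** *Every closed path in $Y_n$ is freely homotopic to a closed path in $\Gamma_n$. The complex $Y$ is connected, and the inclusion $\Gamma_0\subset Y$ induces an isomorphism of fundamental groups.*

*Proof.* For $m\ge n$, consider the subcomplex spanned by $\Gamma_n,\dots,\Gamma_{m+1}$. Each edge of $\Gamma_{m+1}$ is a free face of a 2-cell in it. After collapsing these cells, every vertex of $\Gamma_{m+1}$ has valence one. So this subcomplex collapses onto the one spanned by $\Gamma_n,\dots,\Gamma_m$. Both statements follow by induction and compactness. ∎

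The next lemma is the reason for repeating the laps.

**Lemma 3.4.** *Suppose that a path in $Y$ has label $u$, where $uu'$ is a cyclic permutation of some $r_\varrho^{\pm1}$ and $|u|>|u'|$. Then the path runs along the boundary of a 2-cell of $Y$, and the rest of that boundary reads $u'$.*

*Proof.* After reversing the path if necessary, we may assume that the exponent is $+1$. By Lemma 3.2, $u$ contains a lap. A lap has no letter $t_i^{\pm1}$, so the corresponding subpath lies in some $\Gamma_n$. Let $y'$ be its initial vertex, and put $v=p_n(y')$.

Project this subpath to $D_n^+$, where each syllable is read along loops. We obtain a type-preserving and label-preserving map from the stops of the lap to $D_n$. The tree $T$ of $\varrho$ has no cycles, and a letter is readable in at most one way at any vertex of $D_n$. Hence two stops at the same vertex of $T$ have the same image.

The lap visits all of $T$, so we have a morphism $T\to D_n$ sending the root to $v$. By Lemma 2.4, $\varrho$ applies at $v$.

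Thus $\beta_\varrho$ is readable at $v$, and each of its laps is a closed path at $v$. Lift this path to $\Gamma_n$ so that the given lap starts at $y'$. The lift starts at a vertex $y$ over $v$. The 2-cell of $(y,\varrho)$ contains our subpath in the required position. A path in $Y$ is determined by its label and any one of its vertices, so the whole path runs along this cell. ∎

**Corollary 3.5.** *Every path in $Y$ is homotopic, relative to its endpoints, to a path with Dehn-reduced label. A path whose label is trivial in $G$ is closed and null-homotopic.*

*Proof.* By Lemma 3.4, a shortest path in the homotopy class has Dehn-reduced label. If this label is trivial in $G$, then it is empty by (SC1). ∎

*Proof of Theorem 3.1.* By Lemma 3.2 and (SC1), $G$ is a torsion-free $C'(1/6)$ group. Fix a vertex $y_0\in\Gamma_0$. By Lemma 3.3 and Corollary 3.5, reading labels embeds $\pi_1(D_0^+,y_0)=\pi_1(Y,y_0)$ in $G$. Let $H$ be the image.

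For a vertex $y$ of $Y$, let $f_y$ be the label of a path from $y_0$ to $y$. The coset $Hf_y$ does not depend on the path. If $Hf_y=Hf_{y'}$, then some path from $y$ to $y'$ has trivial label, so $y=y'$ by Corollary 3.5.

Some type $\sigma$ occurs at the images $p_n(y)$ of infinitely many vertices $y$ of $Y$. Each $\Gamma_n$ is a finite cover of $D_n^+$, so each such $y$ lies on a closed path labelled by a positive power of $a_\sigma$. Hence, given any finite number of these vertices, a common power of $a_\sigma$ fixes all the corresponding cosets $Hf_y$. Powers of $a_\sigma$ are Dehn-reduced, so $a_\sigma$ has infinite order. Therefore $H$ has infinite height. ∎

## 4. Fixed cosets and finite quotients

Here we prove Theorem C. We keep the notation of Section 3, write $|g|_G$ for word length in $G$, and let $\Lambda$ be the maximal length of a relator.

**Theorem 4.1.** *If the tower is cofinal, then every non-trivial element of $G$ fixes only finitely many cosets of $H$.*

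The first two lemmas bound the length of a loop in terms of its conjugacy class. The third bounds how far up in $Y$ that loop can lie.

**Lemma 4.2.** *Every Dehn-reduced word $w$ satisfies $|w|\le\Lambda|w|_G$.*

*Proof.* Let $w'$ be a geodesic word for the same element. It is also Dehn-reduced. Take a reduced diagram with sides $w$ and $w'$.

By (SC1), no non-empty subword of either side is trivial, so both sides are embedded arcs. The diagram is therefore a chain of discs and of arcs common to both sides. By (SC2), every face has an edge on $w'$. Every edge of $w$ lies on $w'$ or on a face, so $|w|\le\Lambda|w'|$. ∎

**Lemma 4.3.** *Let $\omega$ be a closed path in $Y$ that is shortest in its free homotopy class. If its label $u$ is conjugate in $G$ to $g\ne1$, then $|u|\le\Lambda|g|_G$.*

*Proof.* We may assume that $|u|\ge\Lambda$. By Lemma 3.4, every cyclic permutation of $u$ is Dehn-reduced. A subword of $u^m$ of length at most $\Lambda$ is a subword of such a permutation, so $u^m$ is Dehn-reduced for all $m\ge1$.

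Write $u=zgz^{-1}$ in $G$. Lemma 4.2 gives
$$m|u|\le\Lambda\big(m|g|_G+2|z|_G\big).$$
Divide by $m$ and let $m\to\infty$. ∎

**Lemma 4.4.** *Suppose that the tower is cofinal, and let $g\ne1$. There is $n$ such that no closed path in $Y_{n+1}$ has label conjugate to $g$.*

*Proof.* By (SC3), $g$ has non-trivial image in some finite quotient $\bar G$ of $G$. Let $F(\mathcal A)$ act on $\bar G$ by right multiplication. Cofinality gives a morphism $E_n\to\bar G$ for some $n$. Composing with (3.1) gives a morphism $\Gamma_{n+1}\to\bar G$.

So the label of every closed path in $\Gamma_{n+1}$ is trivial in $\bar G$. By Lemma 3.3, the same holds for closed paths in $Y_{n+1}$. No conjugate of $g$ is trivial in $\bar G$. ∎

*Proof of Theorem 4.1.* Fix $g\ne1$, and take $n$ from Lemma 4.4. Suppose that $g$ fixes $Hf$.

Represent $fgf^{-1}\in H$ by a loop at $y_0$, and let $\omega$ be a shortest closed path freely homotopic to it. By Lemma 4.4, $\omega$ passes through a vertex $y$ of the finite graph $\Gamma_0\cup\dots\cup\Gamma_n$. Let $u$ be the label of $\omega$ read from $y$. The homotopy provides a path from $y_0$ to $y$, with label $p$ say, such that
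$$fgf^{-1}=pup^{-1}\quad\text{in } G .$$
By Lemma 4.3, only finitely many pairs $(y,u)$ arise in this way.

Suppose that $f$ and $f'$ give the same pair, with path labels $p$ and $p'$. Then $p'p^{-1}\in H$. Both $p^{-1}f$ and $p'^{-1}f'$ conjugate $g$ to $u$, so $p'^{-1}f'=p^{-1}fz$ for some $z$ in the centraliser $C_G(g)$. Hence $Hf'=Hfz$.

Since $G$ is torsion-free and hyperbolic, $\langle g\rangle$ has finite index in $C_G(g)$ [BH, III.Γ.3.10]. As $g$ fixes $Hf$, the $C_G(g)$-orbit of $Hf$ is finite. Thus each pair $(y,u)$ accounts for only finitely many cosets. ∎

## 5. A cofinal tower

This section proves Theorem D.

**Theorem 5.1.** *There is a cofinal local tower in which $D_0$ is a single vertex without edges.*

Each configuration will be a grid. In one direction it carries a cellular automaton that issues instructions. In the other it carries a finite set with a tuple of permutations, which the instructions modify. One instruction turns the stored permutations into a covering, and then clears them.

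### 5.1. The instructions

Let $\mathcal I=\{\mathsf{cycle},\mathsf{swap},\mathsf{rotate},\mathsf{grow},\mathsf{load}\}$.

We use the solution of the firing squad synchronisation problem; see for example [Ba]. It is a one-dimensional cellular automaton of radius one, whose states include *general*, *resting* and *firing*, with the following property. Start it on a segment of any length at least two, with the general in the leftmost cell and all other cells resting. Then all cells enter the firing state at the same time, and none does so earlier.

**Lemma 5.2.** *There are a finite set $\mathcal Q$, a blank symbol $\#\notin\mathcal Q$, maps*
$$\Phi\colon(\mathcal Q\cup\{\#\})^3\to\mathcal Q\cup\{\#\},\qquad \iota\colon\mathcal Q\to\mathcal I\cup\{\mathsf{idle}\},$$
*and words $q^n_0q^n_1\cdots q^n_{L_n}$ over $\mathcal Q$, for $n\ge0$, with the following properties. We put $q^n_j=\#$ for $j\notin[0,L_n]$.*

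1. *$L_0=0$, $L_{n+1}\in\{L_n,L_n+1\}$, and $q^{n+1}_j=\Phi(q^n_{j-1},q^n_j,q^n_{j+1})$ for all $j\ge0$.*
2. *The state $q^n_j$ records whether $j=0$ and whether $j=L_n$.*
3. *The value $\iota_n=\iota(q^n_j)$ is the same for all $0\le j\le L_n$.*
4. *After deleting the terms $\mathsf{idle}$, the sequence $(\iota_n)$ contains every finite word over $\mathcal I$ as a block of consecutive terms.*

*Proof.* Take a Turing machine, on a one-sided tape, that lists all words over $\mathcal I$ one after another, letter by letter. Assume that it begins by moving to the right. Simulate it by a cellular automaton whose non-blank cells are the cells visited so far.

Whenever the machine has computed the next letter, it writes that letter on a spare track of every visited cell and returns to cell $0$. It then pauses while the firing squad runs on a further track, with cell $0$ as the general. After the firing, that track is reset and the machine resumes.

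Let $\iota$ send a firing cell to the letter on its spare track, and send every other state to $\mathsf{idle}$. This gives (1), (3) and (4). Whether a cell is first or last at time $n+1$ is determined by its neighbourhood at time $n$. So this information can be added to the states, giving (2). ∎

### 5.2. The graphs

Put $\Sigma=\mathcal Q\times\{\ast,0,1\}$, and enumerate
$$\{e\}\cup\{a_{(q,\ast)},\,b_{(q,\ast)}:q\in\mathcal Q\}=\{x_1,\dots,x_m\},$$
where $e$ is a new letter. Let $\mathcal E=\{e,c,d_1,\dots,d_m\}$. The sets $\mathcal Q$ and $\Sigma$ were chosen before $m$ and do not depend on it.

A *memory* is either the symbol $\ast$, or a tuple $(k;\pi_1,\dots,\pi_m)$ in which $k\ge1$ and the $\pi_l$ are permutations of $\{1,\dots,k\}$ acting on the right. Let $\gamma$ be the cycle $(1\ 2\ \cdots\ k)$, and let $\tau$ exchange $k$ and $1$. Every permutation of $\{1,\dots,k\}$ is a positive word in $\gamma$ and $\tau$.

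Define memories $\mu_n$ as follows. Put $\mu_0=\ast$. If $\mu_n=\ast$, put $\mu_{n+1}=(1;\mathrm{id},\dots,\mathrm{id})$, whatever $\iota_n$ is. If $\mu_n=(k;\pi_1,\dots,\pi_m)$, use this table.

| $\iota_n$ | $\mu_{n+1}$ |
|---|---|
| $\mathsf{idle}$ | $(k;\pi_1,\dots,\pi_m)$ |
| $\mathsf{cycle}$ | $(k;\pi_1\gamma,\pi_2,\dots,\pi_m)$ |
| $\mathsf{swap}$ | $(k;\pi_1\tau,\pi_2,\dots,\pi_m)$ |
| $\mathsf{rotate}$ | $(k;\pi_2,\dots,\pi_m,\pi_1)$ |
| $\mathsf{grow}$ | $(k+1;\mathrm{id},\dots,\mathrm{id})$ |
| $\mathsf{load}$ | $\ast$ |

In the last case we call $n$ a *loading time*.

If $\mu_n=(k;\pi_1,\dots,\pi_m)$, then $D_n$ has vertices $(j,\nu)$ with $0\le j\le L_n$ and $1\le\nu\le k$. The type of $(j,\nu)$ is $(q^n_j,1)$ if $\nu=k$, in which case we call the vertex *marked*, and $(q^n_j,0)$ otherwise. The edges are
$$(j,\nu)\xrightarrow{\,e\,}(j+1,\nu)\ \ (j<L_n),\qquad (j,\nu)\xrightarrow{\,c\,}(j,\nu\gamma),\qquad (j,\nu)\xrightarrow{\,d_l\,}(j,\nu\pi_l).$$

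If $\mu_n=\ast$, we put $k=1$, give $(j,1)$ the type $(q^n_j,\ast)$, and keep only the edges labelled $e$. In particular, $D_0$ is a single vertex without edges.

If $n$ is not a loading time, put $E_n=D_{n+1}^+$.

If $n$ is a loading time, then $\mu_{n+1}=\ast$, so all labels of $D_{n+1}^+$ lie in $\{x_1,\dots,x_m\}$. In this case $E_n$ has vertices $(j,\nu)$ with $0\le j\le L_{n+1}$ and $1\le\nu\le k$. For each edge $(j,1)\xrightarrow{x_l}(j',1)$ of $D_{n+1}^+$ and each $\nu$, it has an edge
$$(j,\nu)\xrightarrow{\,x_l\,}(j',\nu\pi_l). \tag{5.1}$$
Forgetting $\nu$ is a covering $E_n\to D_{n+1}^+$. We have now defined a tower.

**Lemma 5.3.** *This tower is local.*

*Proof.* Condition (L1) follows from Lemma 5.2(2) and the definition of the types.

Take $J=\{0,1\}^2$, and let $k$ be the size at time $n$. Regard the vertex $(j,\nu)$ of $E_n$ as a child of $(\min\{j,L_n\},\min\{\nu,k\})$. Its index in $J$ records whether $j>L_n$ and whether $\nu>k$. This gives (L2).

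An edge of $E_n$ starting at a child of $v$ ends at a child of $v\cdot w$, where $w$ is given by the following list. Suppose first that $n$ is not a loading time.

- For the loops $a_\sigma$ and $b_\sigma$, the word $w$ is empty.
- For an $e$-edge, $w=e$. The exception is an edge ending at a vertex with $j=L_n+1$, for which $w$ is empty.
- For a $c$-edge, $w=c$. The exceptions are the case $\mu_n=\ast$ and an edge ending at a vertex with $\nu=k+1$, for which $w$ is empty.
- For a $d_l$-edge, $w$ is empty if $\mu_n=\ast$ or $\iota_n=\mathsf{grow}$. Otherwise:
  - under $\mathsf{rotate}$, $w=d_{l+1}$, with indices modulo $m$;
  - under $\mathsf{cycle}$ with $l=1$, $w=d_1c$;
  - under $\mathsf{swap}$ with $l=1$, $w=d_1c$ if $v\cdot d_1$ is marked, $w=d_1c^{-1}$ if $v\cdot d_1$ is unmarked and $v\cdot d_1c^{-1}$ is marked, and $w=d_1$ if neither is marked;
  - in all remaining cases, $w=d_l$.

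At a loading time, the edge (5.1) has $w=d_le$ if $x_l=e$ and $j'\le L_n$. It has $w=d_l$ otherwise.

By Lemma 5.2, the type of $v$ determines $\iota_n$. It also determines whether $\mu_n=\ast$, and which children $v$ has. The labels of the edges leaving these children are determined by the types of $v$ and of its $e$-neighbours, through $\Phi$. The words $w$ and the indices of the endpoints depend in addition only on the types of $v\cdot d_1$ and $v\cdot d_1c^{-1}$.

Hence the list of tuples $(w,i,x,i')$ describing the edges that leave the children of $v$ depends only on the 2-view of $v$. There are finitely many 2-views. Taking $R=2$ and these lists as the rules gives (L3). ∎

**Lemma 5.4.** *This tower is cofinal.*

*Proof.* Let $F(\mathcal A)$ act on $\Omega=\{1,\dots,k\}$, with $x_l$ acting as $\pi_l$. Let $u_l$ be a word in $\mathsf{cycle}$ and $\mathsf{swap}$ that spells $\pi_l$ as a product of $\gamma$'s and $\tau$'s. By Lemma 5.2(4), the instructions
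$$\mathsf{load}\ \ \mathsf{rotate}\ \ \mathsf{grow}^{k-1}\ \ (u_1\ \mathsf{rotate})\cdots(u_m\ \mathsf{rotate})\ \ \mathsf{load}$$
are issued in this order at some point, separated only by idle steps.

After the first instruction, the memory is $\ast$ or $(1;\mathrm{id},\dots,\mathrm{id})$. After the second it is $(1;\mathrm{id},\dots,\mathrm{id})$ in either case. The next $k-1$ instructions turn it into $(k;\mathrm{id},\dots,\mathrm{id})$, and the bracketed words turn it into $(k;\pi_1,\dots,\pi_m)$.

The last instruction therefore occurs at a loading time $n$ with this memory. By (5.1), the map $(j,\nu)\mapsto\nu$ is a morphism $E_n\to\Omega$. ∎

Theorem 5.1 follows from Lemmas 5.3 and 5.4.

## 6. Examples and non-examples

We close by showing what goes wrong without cofinality or without small cancellation, and by placing our pair among the conditions listed in the introduction.

**Example 6.1.** Take one type, let $\mathcal E$ be empty, let every $D_n$ be a point, and put $E_n=D_{n+1}^+$. This tower is local but not cofinal. Theorem 3.1 produces an ascending HNN extension
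$$G=\langle a,b,t\mid tat^{-1}=\beta_1,\ tbt^{-1}=\beta_2\rangle,\qquad H=\langle a,b\rangle .$$
The element $a$ fixes $Ht^n$ for every $n\ge0$, so $(\ast)$ fails.

**Example 6.2.** In $\mathrm{BS}(2,3)=\langle a,t\mid ta^2t^{-1}=a^3\rangle$, the element $a^n$ lies in $t^j\langle a\rangle t^{-j}$, for $j\ge0$, only if $3^j$ divides $n$. This is the divisibility obstruction from Minasyan's appendix, and Lemma 4.4 is its analogue.

It does not give $(\ast)$ for $\langle a\rangle$. The element $a^3$ is central in $\langle a,tat^{-1}\rangle$, in which $\langle a\rangle$ has infinite index, so it fixes infinitely many cosets. These cosets are reached by alternating $t$ and $t^{-1}$, which the valuation does not restrict. In our groups, Lemmas 3.4 and 4.3 exclude this behaviour.

**Remark 6.3.** The subgroup $H$ of Theorem A has infinite height, so it is not almost malnormal and its coned-off Cayley graph is not fine. By [HMS, Theorem E], its relative Dehn function takes infinite values. Thus a pair can have only finitely many essential circuits of each length in $X_H$, and still have infinitely many circuits of bounded length through an edge of its coned-off Cayley graph.
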